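\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\def\Z{\mathbb{Z}} \def\Q{\mathbb{Q}} \def\F{\mathbb{F}}
\def\KK{\mathcal{K}} \def\RR{\mathcal{R}} \def\AA{\mathcal{A}}
\def\ol{\overline}
\def\ker{\operatorname{Ker}}
\numberwithin{equation}{section}

\title[Solvable covers and covering homology equivalences]{Solvable covers of graph manifolds and covering homology equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Perron and Shalen showed that a map between graph manifolds which is a homology equivalence on all finite covers is homotopic to a homeomorphism. Aschenbrenner and Friedl obtained the same conclusion when the fundamental group of the source is residually finite solvable, and asked whether graph manifold groups have this property. We determine all such maps between arbitrary closed orientable $3$-manifolds: they are the maps of degree $\pm1$ whose kernel on fundamental groups is perfect. We also determine which graph manifold groups are residually finite solvable. The exceptions are exactly those with a finite solvable cover that admits a map of this kind to a connected sum of copies of $S^1\times S^2$. Both results use a local-global principle for invertibility of matrices over group rings.
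\end{abstract}

\maketitle

\section{Introduction}

\noindent
A group is \emph{poly-$\Z$} if it has a finite subnormal series with infinite cyclic factors. It is \emph{residually poly-$\Z$} (respectively \emph{residually finite solvable}) if each non-trivial element survives in a poly-$\Z$ (respectively finite solvable) quotient. The first property implies the second. A group has a property \emph{virtually} if some subgroup of finite index has it. A group is \emph{perfect} if it equals its commutator subgroup; a perfect subgroup dies in every solvable quotient.

We begin with an algebraic result, proved in Section~\ref{sec:matrices}.

\begin{theorem}\label{thm:inv}
Let $G$ be a finitely generated group and let $A$ be a square matrix over $\Z[G]$. Then $A$ is invertible in each of the following cases:
\begin{enumerate}
\item $G$ is residually poly-$\Z$, and $A$ becomes invertible over $\Z[Q]$ for every finite solvable quotient $Q$ of $G$;
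\item $G$ is virtually residually poly-$\Z$, and $A$ becomes invertible over $\Z[Q]$ for every finite quotient $Q$ of $G$.
\end{enumerate}
\end{theorem}

Our interest in this statement comes from $3$-manifolds. All manifolds below are compact, connected and orientable. A \emph{graph manifold} is an irreducible $3$-manifold with infinite fundamental group and empty or toroidal boundary, all of whose JSJ pieces are Seifert fibered. A finite connected cover is \emph{solvable} if it is covered by a regular cover with finite solvable deck group.

A map $f\colon M\to N$ is a \emph{covering homology equivalence} if its pullback to each finite cover of $N$ is an isomorphism on integral homology. Perron and Shalen \cite{PS99} studied these maps in their work on the $\mu$-constant problem, and showed that between closed graph manifolds they are homotopic to homeomorphisms. Aschenbrenner and Friedl \cite{AF10} repaired a gap in the proof. Derbez \cite{De03} extended the result to Haken manifolds of equal simplicial volume. By \cite[Theorem~1.6]{AF10} it also holds for closed irreducible $M$ and $N$ with infinite fundamental groups, provided that $\pi_1(M)$ is residually finite solvable. Without such hypotheses the conclusion is false. The next theorem says exactly how it fails.

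\begin{theorem}\label{thm:che}
For a map $f\colon M\to N$ between closed $3$-manifolds the following are equivalent:
\begin{enumerate}
\item $f$ is a covering homology equivalence;
\item $f$ has degree $\pm1$ and the kernel of $f_*\colon\pi_1(M)\to\pi_1(N)$ is perfect;
\item the pullback of $f$ to every cover of $N$, finite or not, is a homology equivalence.
\end{enumerate}
If $\pi_1(N)$ is residually poly-$\Z$, then in \textup{(1)} it suffices to consider solvable covers.
\end{theorem}

The introduction of \cite{AF10} ends with the question whether graph manifold groups are residually finite solvable. Much has since been learned about their virtual properties: they are virtually residually $p$ for each prime $p$ \cite{AF13}, and they are linear \cite{Wi26,WY26}. These results give no control over the deck groups of the covers involved, so they leave the question untouched. Homology spheres show that some condition is needed. We give a complete answer.

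\begin{theorem}\label{thm:gm}
Let $N$ be a closed graph manifold. Then exactly one of the following holds.
\begin{enumerate}
\item Some solvable cover of $N$ has a residually poly-$\Z$ fundamental group. In particular $\pi_1(N)$ is residually finite solvable.
\item Some solvable cover of $N$ admits a covering homology equivalence to $\#^k(S^1\times S^2)$, for some $k\geq0$. The elements of $\pi_1(N)$ which die in all finite solvable quotients then form a non-trivial perfect subgroup, with virtually free quotient.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:gm}
Let $N$ be a graph manifold.
\begin{enumerate}
\item The group $\pi_1(N)$ is residually finite solvable if and only if it has no non-trivial perfect subgroup.
\item This is the case if $\partial N\neq\varnothing$, or if the fundamental group of some JSJ piece has infinite image in $H_1(N;\Z)$.
\item There is an algorithm which decides, from the Seifert pieces of $N$ and their gluing maps, whether $\pi_1(N)$ is residually finite solvable.
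\end{enumerate}
\end{corollary}

Together the two theorems strengthen \cite[Theorem~1.6]{AF10} and give a new proof of the theorem of Perron and Shalen.

\begin{corollary}\label{cor:rigid}
Let $M$ and $N$ be closed irreducible $3$-manifolds with infinite fundamental groups. Suppose that $\pi_1(M)$ has no non-trivial perfect normal subgroup, or that $M$ is a graph manifold. Then any covering homology equivalence from $M$ to $N$ is homotopic to a homeomorphism.
\end{corollary}

\begin{remarks}\mbox{}
\begin{enumerate}
\item Theorem~\ref{thm:inv} fails for linear groups in general. In a finite quotient of $\langle a,t\mid tat^{-1}=a^6\rangle$ the order of $a$ is prime to $6$. Hence $a^2-a+1$ is a unit over every finite quotient, but it is not a unit.
\item The second case of Theorem~\ref{thm:gm} can occur when $b_1(N)>0$. Let $Y$ be the exterior of two parallel copies of the trefoil with linking number zero. Glue its two boundary tori to each other, exchanging meridians and longitudes. The result is a closed graph manifold $N$. Its infinite cyclic cover is a chain of copies of $Y$, in which every meridian is identified with a null-homologous longitude. So $H_1(N;\Z)=\Z$ and the commutator subgroup of $\pi_1(N)$ is perfect.
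\item Our proof of Theorem~\ref{thm:gm} uses the Seifert fibrations throughout. Whether Corollary~\ref{cor:gm},~(1) remains true in the presence of hyperbolic pieces is left open.
\end{enumerate}
\end{remarks}

The induction in Section~\ref{sec:matrices} is of a kind introduced by Hughes \cite{Hu70} and developed in \cite{DHS04,JL20}. The use of the Heisenberg group in Section~\ref{sec:polyZ} also appears in \cite{Wi26}. The role of the leaves in Section~\ref{sec:gm} is modeled on \cite[Section~4]{AF10}. For related work, see \cite{Sa69} on solvable quotients of Fuchsian groups, \cite{Li24} on those of one-relator groups, and \cite{Iv26} on perfect kernels and $3$-manifold groups.

\section{Invertibility of Matrices over Group Rings}\label{sec:matrices}

\noindent
In this section we prove Theorem~\ref{thm:inv}. The main step is to recognize the group ring inside an ultraproduct of skew fields.

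\subsection{An ultraproduct}
Let $G$ be finitely generated and residually poly-$\Z$. Subgroups and finite products of poly-$\Z$ groups are poly-$\Z$. So there are poly-$\Z$ quotients $G\to G_n$ whose kernels decrease and have trivial intersection. For $H\leq G$ let $H_n$ be the image of $H$ in $G_n$. The ring $\Z[H_n]$ is a Noetherian domain; let $K(H_n)\subseteq K(G_n)$ be its skew field of fractions. Decomposing along cosets of $H_n$ shows that
\begin{equation}\label{eq:sub}
K(H_n)\cap\Z[G_n]=\Z[H_n].
\end{equation}

Fix a non-principal ultrafilter on the positive integers; ``almost all'' refers to it. Let $\KK(H)$ be the ultraproduct of the $K(H_n)$, and let $\RR$ be the ultraproduct of the $\Z[G_n]$. Then $\KK(G)$ is a skew field and $\Z[G]\subseteq\RR\subseteq\KK(G)$. Let $D(H)\subseteq\KK(H)$ be the skew field generated by $\Z[H]$.

\begin{proposition}\label{prop:int}
We have $D(G)\cap\RR=\Z[G]$.
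\end{proposition}

Let $H\leq G$ be finitely generated and non-trivial. Since some $H_n$ is non-trivial, there is an epimorphism $\chi\colon H\to\Z$ which factors through $H_n$ for all large $n$. Put $L=\ker\chi$ and choose $t\in H$ with $\chi(t)=1$. For large $n$ the powers of $t$ are linearly independent over $K(L_n)$, so they are linearly independent over $\KK(L)$. Thus $D(H)$ is the skew field of fractions of the skew Laurent polynomial ring $D(L)[t^{\pm1}]$, and it embeds in the Laurent series field $D(L)((t))$. We write $x=\sum_i x_i$ with $x_i\in D(L)t^i$, and call the $x_i$ the \emph{components} of $x\in D(H)$.

\begin{lemma}\label{lem:comp}
If $x\in D(H)\cap\RR$, then $x$ has only finitely many non-zero components, and each lies in $\RR$.
\end{lemma}

\begin{proof}
By \eqref{eq:sub} we can represent $x$ by elements $x^{(n)}\in\Z[H_n]$. Write $qx=p$ with $p,q\in D(L)[t^{\pm1}]$ and $q\neq0$, and represent the coefficients of $p$ and $q$ by sequences. Then $q^{(n)}x^{(n)}=p^{(n)}$ for almost all $n$. Highest and lowest degrees in $t$ are additive, so for almost all $n$ the degrees occurring in $x^{(n)}$ lie in a fixed finite interval. Hence $x$ is a finite sum of elements $x_i'\in\RR\cap\KK(L)t^i$. The equation $qx=p$ has a unique solution in $\KK(L)((t))$, so $x'_i=x_i$.
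\end{proof}

\subsection{Complexity}
An \emph{expression} is a finite formal sum of terms. A \emph{term} is a formal product
\[ \lambda\, g\, e_1^{-1}\cdots e_r^{-1}\qquad(\lambda\in\Q^\times,\ g\in G,\ r\geq0),\]
where the $e_j$ are previously constructed expressions with non-zero values in $D(G)$. We call $g$ the \emph{label} of the term. The labels of an expression are those of its terms, together with the labels of all the $e_j$ occurring in them. Conjugating all labels by $h\in G$ conjugates the value by $h$. So group elements can be moved to the left, and a product of terms is again a term. Hence every element of $D(G)$ is the value of an expression.

Let $\oplus$ and $\otimes$ denote the natural sum and product of ordinals, and put $\theta(\alpha)=\omega^{\omega^\alpha}$. The ordinals below a power of $\omega$ are closed under $\oplus$, and those below $\theta(\alpha)$ are also closed under $\otimes$. Define the \emph{weight} of a term by
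\[ w(\lambda g e_1^{-1}\cdots e_r^{-1})=\theta(w(e_1))\otimes\cdots\otimes\theta(w(e_r)).\]
This is a power of $\omega$, equal to $1$ if $r=0$. The weight of an expression is the natural sum of the weights of its terms. Let $c(x)$ be the least weight of an expression with value $x$. Then
\[ c(x+y)\leq c(x)\oplus c(y),\qquad c(xy)\leq c(x)\otimes c(y),\qquad c(x^{-1})\leq\theta(c(x)),\]
and $c$ is unchanged under multiplication by elements of $G$ or $\Q^\times$.

An expression is \emph{normalized} if its first term has label $1$ and all the $e_j$ occurring in it are normalized. Working from the inside out, every non-empty expression can be rewritten as $g\cdot e$, with $g\in G$ and $e$ normalized of the same weight.

\begin{lemma}\label{lem:drop}
Let $H$ and $\chi$ be as above, and let $e$ be a normalized expression whose labels lie in $H$, but not all in $L$. Then each component $x_i$ of the value of $e$ satisfies $c(x_i)<w(e)$.
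\end{lemma}

\begin{proof}
We use induction on the construction of $e$. Consider a term $\tau=\lambda g e_1^{-1}\cdots e_r^{-1}$ of $e$, and let $y$ be the value of $e_j$. If all labels of $e_j$ lie in $L$, then $y^{-1}\in D(L)$ and $c(y^{-1})\leq\theta(w(e_j))$. Otherwise we call $\tau$ \emph{mixed}. In that case $c(y_i)<w(e_j)$ for all $i$, by induction. Each component of $y^{-1}$ is a finite sum of products of the $\pm y_i$ and the inverse of the lowest non-zero $y_i$. So it has complexity less than $\theta(w(e_j))$.

It follows that each component of a mixed term $\tau$ is a finite sum of elements of complexity less than $w(\tau)$, and so itself has complexity less than $w(\tau)$. A term which is not mixed has a single component, of degree $\chi(g)$. If $e$ has a mixed term, the lemma follows by adding up. If it has none, then its first term has degree $0$ and some other term has non-zero degree. Each component is then the sum of a proper subset of the terms, and the lemma follows again.
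\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:int}]
Suppose that $x\in D(G)\cap\RR$ does not lie in $\Z[G]$, and that $c(x)$ is minimal. After multiplying by an element of $G$, we may assume that $x$ is the value of a normalized expression of weight $c(x)$. Let $H$ be generated by its labels. If $H=1$, then $x\in\Q\cap\RR=\Z$. Otherwise Lemmas~\ref{lem:comp} and~\ref{lem:drop} write $x$ as a finite sum of elements of $D(G)\cap\RR$ of smaller complexity, and these lie in $\Z[G]$. In both cases $x\in\Z[G]$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:inv}}
Assume (1). By Roseblade's theorem \cite{Ro73}, every simple module over the integral group ring of a polycyclic group is finite. If the cokernel of $A$ over $\Z[G_n]$ were non-zero, it would therefore have a non-zero finite quotient. On this quotient $G$ acts through a finite solvable group, contrary to the hypothesis. So $A$ is surjective over the Noetherian ring $\Z[G_n]$, and hence invertible over it.

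Thus $A$ has an inverse over $\RR$. Since $A$ has entries in the skew field $D(G)$, so does this inverse. By Proposition~\ref{prop:int} its entries lie in $\Z[G]$.

Now assume (2), and let $G'$ be a residually poly-$\Z$ subgroup of finite index. View $A$ as an endomorphism of a free $\Z[G']$-module. Every finite index subgroup of $G'$ contains a finite index normal subgroup of $G$. So this endomorphism satisfies the hypothesis of (1), and is bijective. \qed

\section{Residually Poly-$\Z$ Covers}\label{sec:polyZ}

\noindent
We now check that Theorem~\ref{thm:inv} applies to $3$-manifold groups.

\begin{lemma}\label{lem:crit}
Let $\alpha$ be a morphism from $G$ to a poly-$\Z$ group, and let $U\supseteq\ker\alpha$ be a normal subgroup of finite index. If $g\notin U$, or if $g$ survives in a poly-$\Z$ quotient of $U$, then $g$ survives in a poly-$\Z$ quotient of $G$.
\end{lemma}

\begin{proof}
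If $g\notin U$, then $\alpha(g)\neq1$. Otherwise let $U/V$ be poly-$\Z$ with $g\notin V$. Intersecting the finitely many conjugates of $V$, we may assume $V\triangleleft G$. Then $G/(V\cap\ker\alpha)$ is an extension of a subgroup of $U/V$ by $\alpha(G)$.
\end{proof}

Finitely generated free groups and surface groups are residually torsion-free nilpotent \cite{Ba62}, hence residually poly-$\Z$. A free product $G$ of finitely many residually poly-$\Z$ groups is residually poly-$\Z$ too. Indeed, given $g\neq1$, choose poly-$\Z$ quotients of the factors, and finite quotients $Q_i$ of these, in which the syllables of $g$ survive. The kernel $U$ of $G\to\prod Q_i$ maps onto the free group $\ker\{\ast\, Q_i\to\prod Q_i\}$, and Lemma~\ref{lem:crit} applies.

A \emph{graph structure} on a closed $3$-manifold $N$ is a finite, possibly empty, family of disjoint incompressible tori which cut $N$ into Seifert fibered \emph{pieces}, such that
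\begin{enumerate}
\item the base orbifolds are orientable, with negative Euler characteristic;
\item on each torus the two fibers are linearly independent;
\item no piece lies on both sides of a torus.
\end{enumerate}
Graph structures lift to finite covers. We write $f_P$ for the fiber of a piece $P$; it is central in $\pi_1(P)$. We call $P$ \emph{large} if its base has positive genus and no cone points.

Let $N$ be a closed graph manifold. If $\pi_1(N)$ is virtually solvable, then it is polycyclic (see \cite[Section~1.11]{AFW15}), so a solvable cover has poly-$\Z$ fundamental group. Otherwise a solvable cover of $N$ has a graph structure. To see this, start with the JSJ decomposition, fibering each twisted $I$-bundle over the Klein bottle over the M\"obius band. The orientation characters of the bases vanish on the tori, so a cover of degree at most two makes all bases orientable. Discard the resulting copies of $T^2\times I$. A further cover of degree at most two, dual to the union of the tori, gives (3).

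\begin{proposition}\label{prop:large}
If $N$ has a graph structure in which all pieces are large, then $\pi=\pi_1(N)$ is residually poly-$\Z$.
\end{proposition}

\begin{proof}
Let $\mathcal H$ be the rational Heisenberg group, with center $\Q$. Fix a piece $P$. On each torus of $\partial P$ take the morphism to $\Q$ which sends $f_P$ to $1$ and the other fiber to $0$. On all other tori take the zero morphism. These extend to morphisms from the groups of the pieces to $\mathcal H$, with $f_P\mapsto1$ and all other fibers mapping to $0$: every central element of $\mathcal H$ is a commutator, so one handle of the base suffices to satisfy the surface relation. They combine to a morphism $\pi\to\mathcal H$. Let $\alpha$ be the product of these morphisms over all $P$. Its image is finitely generated torsion-free nilpotent, and $\alpha$ is injective on every torus and every fiber.

If there are no tori, then $\pi$ embeds in the product of $\alpha(\pi)$ and a surface group, and we are done. Otherwise write a given $g\neq1$ as a reduced word in the graph of groups. Being reduced and non-trivial amounts to finitely many conditions of the form $a\notin\pi_1(T)$ or $a\neq1$, where $a\in\pi_1(P)$ and $T\subseteq\partial P$. Since $\pi_1(P)$ is the product of a free group and $\Z$, each condition is visible in a finite quotient of $\pi_1(P)$. Let $m$ be a common multiple of the orders of these quotients. Subgroups of $\alpha(\pi)$ are separable, so there is a finite index normal subgroup $U\supseteq\ker\alpha$ with $U\cap\pi_1(T)\subseteq m\,\pi_1(T)$ for all $T$.

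Let $W$ be the normal closure in $\pi$ of the groups $U\cap\pi_1(T)$. Then $\pi/W$ is the fundamental group of a graph of groups with edge groups $\pi_1(T)/(U\cap\pi_1(T))$. Our finite quotients factor through its vertex groups, so $g\notin W$. But $U/W$ is obtained from the group of a finite cover by killing all its tori, so it is a free product of surface groups and a free group. Now apply Lemma~\ref{lem:crit}.
\end{proof}

\begin{corollary}\label{cor:virt}
The fundamental group of a closed $3$-manifold is virtually residually poly-$\Z$.
\end{corollary}

\begin{proof}
By the prime decomposition, the Kurosh subgroup theorem and the remark on free products, we may assume that the manifold is aspherical. If it has a hyperbolic piece, then its group virtually embeds in a right-angled Artin group \cite{Ag13,PW18}, and these are residually torsion-free nilpotent \cite{DK92}. A graph manifold with non-solvable group has a finite cover in which all pieces are large; see \cite[Lemma~2.1]{KL98}, the Seifert fibered case being classical.
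\end{proof}

\section{The Proof of Theorem~\ref{thm:che}}\label{sec:che}

\noindent
Each of the three conditions implies that $f$ has degree $\pm1$, so we assume this. Then $f_*$ maps $\pi_1(M)$ onto $\pi=\pi_1(N)$; let $K$ be its kernel. For a $\Z[\pi]$-module $B$ put
\begin{align*}
K_i(B)&=\ker\{H_i(M;B)\to H_i(N;B)\},\\
K^i(B)&=\operatorname{Coker}\{H^i(N;B)\to H^i(M;B)\}.
\end{align*}
By \cite[Lemma~2.2]{Wa99} the first map is split surjective, the second is split injective, and $K^i(B)\cong K_{3-i}(B)$. Since $f_*$ is onto, $K_0(B)=0$, and hence $K^3(B)=0$.

Let $C$ be the mapping cone of the chain map induced by $f$ over $\Z[\pi]$. It is a finite free complex of Euler characteristic zero. Its homology vanishes in degrees at most $1$, and its cohomology vanishes in degrees at least $4$, for all coefficients. So $C$ is chain equivalent to a complex of finitely generated stably free modules concentrated in degrees $3$ and $2$. After adding a free summand to both, it is given by a square matrix $A$ over $\Z[\pi]$. Moreover
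\[\operatorname{Coker}A\cong K_1(\Z[\pi])\cong K/[K,K].\]
The pullback of $f$ to the cover corresponding to $U\leq\pi$ is a homology equivalence exactly when $A$ is bijective with coefficients in $\Z[\pi/U]$.

If (1) holds, then $A$ is invertible by Theorem~\ref{thm:inv} and Corollary~\ref{cor:virt}, and (3) follows. If $\pi$ is residually poly-$\Z$, then solvable covers suffice, by Theorem~\ref{thm:inv},~(1). Condition (3), applied to the universal cover, gives (2). Finally, if (2) holds, then $A$ is surjective. For $U$ of finite index it therefore induces a surjective, hence bijective, endomorphism of a free abelian group of finite rank. This gives (1). \qed

\section{The Proof of Theorem~\ref{thm:gm}}\label{sec:gm}

\subsection{Discussion of the proof}
Let $N$ have a graph structure, with underlying graph $\Gamma$. Let $\widehat\pi$ be the inverse limit of the finite solvable quotients of $\pi=\pi_1(N)$. Solvable covers correspond to open subgroups of $\widehat\pi$, and a solvable cover of a solvable cover is solvable.

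For a piece $P$ and a torus $T\subseteq\partial P$, let $\ol f_P\leq\ol T\leq\ol P$ be the closures in $\widehat\pi$ of the images of $\langle f_P\rangle\leq\pi_1(T)\leq\pi_1(P)$. Put $B(P)=\ol P/\ol f_P$. Passing to a solvable cover intersects the closures with an open subgroup. It replaces $B(P)$ by an open subgroup, whose index is the degree of the induced map of bases. A \emph{graph cover} is a solvable cover pulled back from a cover of $\Gamma$; it leaves all closures unchanged. We say that $m$ \emph{divides} a profinite group if $m$ divides the order of one of its finite quotients.

\begin{proposition}\label{prop:main}
If $\ol P$ is infinite for some piece $P$, then $N$ has a solvable cover in which all pieces are large.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:gm}, assuming Proposition~\ref{prop:main}]
By Section~\ref{sec:polyZ} we may assume that $N$ has a graph structure. If some $\ol P$ is infinite, then Propositions~\ref{prop:main} and~\ref{prop:large} give (1).

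Otherwise we may pass to a solvable cover in which all $\ol P$ are trivial. Map each torus to $S^2$ with degree one. This extends to a degree one map from each piece to a punctured $3$-sphere, because the only obstruction is the sum of the boundary spheres in $\pi_2$ of the target, which is zero. We obtain a degree one map $g\colon N\to\#^k(S^1\times S^2)$ inducing the projection $\pi\to\pi_1(\Gamma)$.

In any solvable cover of $N$, every morphism to a finite abelian group vanishes on the pieces. So $g$ is an isomorphism on $H_1$ of all solvable covers, and by duality on all homology. Free groups are residually poly-$\Z$, so by Theorem~\ref{thm:che} the map $g$ is a covering homology equivalence and $K=\ker g_*$ is perfect. As $\pi/K$ is free, $K$ is the set of elements which die in all finite solvable quotients. It is non-trivial since $N$ is aspherical. This gives (2), which clearly excludes (1).
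\end{proof}

The rest of the section is devoted to Proposition~\ref{prop:main}. We use the following terminology. A morphism from $\pi_1(P)$ or $\pi_1(T)$ to a finite abelian group is \emph{continuous} if it factors through $\ol P$ or $\ol T$. A cohomology class on a submanifold made up of pieces and tori is continuous if its restriction to each of them is. All classes on $N$ with finite coefficients are continuous. By the Mayer--Vietoris sequence, classes on the pieces which agree on the tori are restrictions of a class on $N$. In particular, a class which vanishes on the boundary of its domain can be extended by zero.

The plan is to extend classes over pieces with large $B(P)$. Duality will show that the only obstruction is a finite tree of pieces hanging off a single torus. Such a tree is then ruled out by an exceptional fiber in one of its leaves.

\subsection{Proof of Proposition~\ref{prop:main}, part I: stable covers}
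We call a piece $P$ \emph{small} if $B(P)=1$ and its base has genus zero. We call $P$ \emph{cyclic} if its base is a sphere with at least three holes and no cone points, $B(P)$ is infinite procyclic, two of the boundary curves each generate $B(P)$, and the others are trivial in $B(P)$. The tori over these two curves are the \emph{ends} of $P$, and the other tori are its \emph{sides}. We say that $N$ is \emph{stable} if each piece is large, cyclic or small. In a further solvable cover, each elevation of a piece has the same type as the piece.

\begin{lemma}\label{lem:stable}
Some solvable cover of $N$ is stable.
\end{lemma}

\begin{proof}
It suffices to treat one piece $P$. Extension by zero shows:
\begin{itemize}
\item[$(*)$] a morphism from the orbifold group of the base of $P$ to a finite abelian group which kills the boundary curves factors through $B(P)$.
\end{itemize}
If $B(P)$ is finite, we make it trivial by passing to a cover. Then the genus is zero by $(*)$.

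Suppose that $B(P)$ is infinite. Consider a cone point of order $m$, whose loop has order $m'$ in $B(P)$. In a sufficiently large regular solvable cover, the base of an elevation has at least two points above it. They have order $m/m'$, and their loops are trivial in $B(P)$. If a prime $\ell$ divided $m/m'$, then sending two of these loops to $1$ and $-1$ in $\F_\ell$ would contradict $(*)$. So we may assume that there are no cone points.

If some elevation of $P$ has positive genus, it is large. Otherwise every finite quotient of $B(P)$ acts freely on a planar surface, preserving orientation. It is therefore cyclic, dihedral, or of order at most $60$. Hence $B(P)$ has an open procyclic subgroup, and we may assume that $B(P)$ is procyclic. A finite cyclic group of rotations of the sphere fixes two points and acts freely elsewhere, so $P$ is cyclic.
\end{proof}

From now on $N$ is stable. We record some consequences.
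\begin{itemize}
\item If $P$ is large, then every integer divides $B(P)$, by $(*)$.
\item If $P$ is cyclic, then $\ol P$ is abelian. We have $\ol T=\ol P$ for an end $T$, and $\ol T=\ol f_P$ for a side $T$.
\item If $P$ is small, then $\ol P=\ol f_P=\ol T$ for every $T\subseteq\partial P$.
\end{itemize}
A \emph{leaf} is a small piece with at most one boundary torus. A \emph{cone prime} is a prime dividing the order of a cone point of some base. A leaf $P$ has a cone point, which gives a relation $x^m=f_P^n$ with $m\geq 2$ prime to $n$. Since $x\in\ol f_P$, we obtain:
\begin{equation}\label{eq:leaf}
\text{if $P$ is a leaf, then some cone prime does not divide $\ol P$.}
\end{equation}

Let $\AA$ be a set of large or cyclic pieces. Its \emph{complement} $X$ is obtained from $N$ by removing the interiors of these pieces, leaving a collar wherever two of them meet. For a component $T$ of $\partial X$, let $f_T\in\pi_1(T)$ be the fiber of the adjacent piece in $\AA$.

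\begin{lemma}\label{lem:ext}
Suppose that $m$ divides $B(P)$ for all $P\in\AA$.
\begin{enumerate}
\item A class $\xi\in H^1(X;\Z/m\Z)$ which vanishes on all the $f_T$ is continuous.
\item If $m=q$ is prime and no $f_T$ is zero in $H_1(X;\F_q)$, then every class in $H^1(X;\F_q)$ is continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi$ be a class on $X$ with coefficients in a finite abelian group killed by $m$. Suppose that $\xi(f_T)$ depends only on the piece $P\in\AA$ adjacent to $T$. Write $P=\Sigma\times S^1$. Then $\xi$ extends over $P$ if and only if $\xi(\partial\Sigma)=0$. Choose a regular solvable cover in which the base of each $P\in\AA$ is covered with degree divisible by $m$. The obstruction for the pulled back class is this degree times $\xi(\partial\Sigma)$, so it vanishes. Thus the pullback of $\xi$ extends over the whole cover. The kernel of the extension is the group of a solvable cover, and $\xi$ vanishes on its intersection with each piece and each boundary torus of $X$. So $\xi$ is continuous. This proves (1).

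Now let $k$ be a finite field of characteristic $q$, and let $\xi\in H^1(X;k)$ be non-zero on all the $f_T$. Take a copy $(C,a)$ of each component $C$ of $X$, and a copy $(P,a)$ of each $P\in\AA$, for every $a\in k^\times$. Glue $(C,a)$ to $(P,a\xi(f_T))$ along $T$. A component of the result is a cyclic graph cover. The class equal to $a\xi$ on $(C,a)$ takes the value $b$ on every fiber of $(P,b)$. By the first paragraph it is continuous, and hence so is $\xi$.

Under the hypothesis of (2) and for $k$ large, every class in $H^1(X;k)$ is a difference of two classes which are non-zero on all the $f_T$. This proves (2).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}, part II: branches}
Fix a prime $q$. For an abelian profinite group $E$, let $E_q$ denote its Sylow $q$-subgroup. A piece $P$ is \emph{$q$-thick} if it is large, or if it is cyclic and $\ol P_q$ is not procyclic. In both cases $q$ divides $B(P)$. The other pieces are \emph{$q$-thin}. On a $q$-thin piece all continuous classes with coefficients in $\F_q$ are proportional. A non-zero one is non-zero on every boundary torus if the piece is small, and on both ends if it is cyclic.

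A \emph{$q$-system} $(\Theta,\xi)$ consists of a connected manifold $\Theta$, obtained by gluing some $q$-thin pieces along some of their common tori, and a continuous class $\xi\in H^1(\Theta;\F_q)$ which is non-zero on each piece and on each of these tori. It is a \emph{$q$-tree} if the underlying graph of $\Theta$ is a tree. Passing from one piece to the next, we see:
\begin{equation}\label{eq:spread}
\parbox{0.85\textwidth}{a continuous class in $H^1(\Theta;\F_q)$ which is non-zero on one piece is a non-zero multiple of $\xi$ on every piece.}
\end{equation}

We say that $N$ is \emph{$q$-clean} if $\ol P_q$ is torsion-free for each piece $P$ which is not large, and $\ol T_q/(\ol f_P)_q$ is torsion-free for each piece $P$ and each $T\subseteq\partial P$. These are finitely generated $\Z_q$-modules, so all sufficiently large solvable covers are $q$-clean.

\begin{lemma}\label{lem:lift}
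Suppose that $N$ is $q$-clean, or that $q$ exceeds a certain bound depending only on $N$. Let $(\Theta,\xi)$ be a $q$-tree. Then $\xi$ lifts to a class in $H^1(\Theta;\Z)$ which vanishes on each component of $\partial\Theta$ on which $\xi$ vanishes, and on each fiber in $\partial\Theta$ on which $\xi$ vanishes. \textup{(}Here we allow the fibers from both sides of a torus.\textup{)}
\end{lemma}

\begin{proof}
Let $H$ be the quotient of $H_1(\Theta;\Z)$ by these tori and fibers. We have to show that $\xi$ kills the torsion of $H$. There are only finitely many possibilities for $H$, which settles the case of large $q$.

If $N$ is $q$-clean, then $\ol P_q\cong\Z_q$ for each piece $P$ of $\Theta$, giving a morphism $\pi_1(P)\to\Z_q$. If $\xi$ is non-zero on $T\subseteq\partial P$, then $\ol T_q=\ol P_q$. So these morphisms agree up to units on the gluing tori. As $\Theta$ is a tree, they can be rescaled and combined to a lift $\phi\colon\pi_1(\Theta)\to\Z_q$ of $\xi$. By cleanness, a fiber lying on a torus $T$ with $\ol T_q=\ol P_q$ is mapped either to a unit or to $0$. So $\phi$ kills such a fiber whenever $\xi$ does. A torus on which $\xi$ vanishes is a side of a cyclic piece $P$, with closure $\ol f_P$; applying the previous sentence to an end of $P$ shows that $\phi$ kills it too. Hence $\phi$ factors through $H$, and $\xi$ kills the torsion of $H$.
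\end{proof}

Now let $X$ be the complement of the set of all $q$-thick pieces, and let $T$ be a component of $\partial X$. A \emph{$T$-class} is a continuous class $\xi\in H^1(X;\F_q)$ which is non-zero on $T$ and zero on the rest of $\partial X$. If there is one, then $T$ does not bound a collar, so the piece of $X$ at $T$ is $q$-thin. Starting from this piece and crossing all tori on which $\xi\neq0$, we obtain a $q$-system $(\Theta,\xi)$, the \emph{branch} at $T$. Note that $\xi$ vanishes on $\partial\Theta\setminus T$.

Such classes arise from duality. If a non-zero $\gamma\in H_1(T;\F_q)$ dies in $H_1(X;\F_q)$, then $\gamma$ bounds a class in $H_2(X,\partial X;\F_q)$. The dual class in $H^1(X;\F_q)$ is non-zero on $T$, and vanishes on $\gamma$ and on the rest of $\partial X$.

\begin{lemma}\label{lem:branch}
Let $(\Theta,\xi)$ be the branch of a $T$-class.
\begin{enumerate}
\item Let $\ell\neq q$ be a prime, and let $\eta\in H^1(N;\F_\ell)$ be zero on $T$ and non-zero on $\Theta$. In the $\ell$-fold cover defined by $\eta$, no elevation $T'$ of $T$ carries a $T'$-class.
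\item If in every graph cover each elevation $T'$ of $T$ carries a $T'$-class, then $\Theta$ is a tree.
\item If $\Theta$ is a tree, then some cone prime does not divide $\ol T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cover in (1) does not change the Sylow $q$-subgroups of the closures. The pullback of $(\Theta,\xi)$ is connected, so it is a $q$-system, and the pulled back class is non-zero on all $\ell$ elevations of $T$. By \eqref{eq:spread}, a continuous class which is non-zero on one of these elevations is non-zero on all of them. This shows (1). For (2), apply (1) to the class dual to a torus on a cycle of $\Theta$.

For (3), walk into $\Theta$ from $T$. Leave each small piece through any boundary torus other than the one of entry, and each cyclic piece through an end other than the torus of entry. The class $\xi$ is non-zero on the torus of exit, so the walk stays in $\Theta$. The closure of the torus of exit is that of the piece, so it contains the closure of the torus of entry. The walk does not backtrack, so it stops, and it can only stop in a leaf $P$. Thus $\ol T\leq\ol P$, and \eqref{eq:leaf} applies.
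\end{proof}

\begin{lemma}\label{lem:cont}
Suppose that $N$ is $q$-clean or has no large pieces. Let $T$ be a component of $\partial X$.
\begin{enumerate}
\item Every class in $H^1(X;\F_q)$ is continuous, and some continuous morphism $\pi_1(T)\to\F_q$ is non-zero on $f_T$.
\item If $\ol T_q$ is procyclic, then there is a $T$-class. It is non-zero on $f_T$, and its branch is a tree.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a component $T$ of $\partial X$ \emph{bad} if, in every graph cover, each lift of $f_T$ is null-homologous mod $q$ in the preimage of $X$. A fiber which is not null-homologous stays so in further graph covers. So if no component is bad, there is a regular graph cover to which Lemma~\ref{lem:ext},~(2) applies, and (1) follows.

Suppose that $T$ is bad. By duality and Lemma~\ref{lem:ext},~(1) there is a $T$-class $\xi$ with $\xi(f_T)=0$. The same holds in every graph cover, so the branch $\Theta$ is a tree. Let $P$ be the $q$-thick piece at $T$.

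If $P$ is cyclic, then $T$ is an end of $P$, because $\xi$ is continuous and non-zero on $T$ but kills $f_P$. Then $\ol T_q=\ol P_q$ is not procyclic. This is impossible, as the piece on the other side of $T$ is $q$-thin.

So $P$ is large and $N$ is $q$-clean. By Lemma~\ref{lem:lift}, $\xi$ lifts to an integral class on $\Theta$ which vanishes on $f_T$ and on $\partial\Theta\setminus T$. Extend it by zero to the complement of $P$. By Lemma~\ref{lem:ext},~(1) with $\AA=\{P\}$, its reduction modulo every integer is continuous. It is non-zero on $T$, so every prime divides $\ol T$. This contradicts Lemma~\ref{lem:branch},~(3), and (1) is proved.

If $\ol T_q$ is procyclic, then by (1) the image of $H^1(X;\F_q)$ in $H^1(T;\F_q)$ has dimension at most one. So a non-zero element of $H_1(T;\F_q)$ dies in $X$, and duality gives a $T$-class. It is non-zero on $f_T$ by (1), since continuous classes on $T$ are proportional. The same argument applies in every graph cover, so the branch is a tree.
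\end{proof}

\subsection{Conclusion of the proof of Proposition~\ref{prop:main}}
The proposition is the combination of the next two lemmas.

\begin{lemma}\label{lem:all}
If $N$ is stable and has a large piece, then all its pieces are large.
\end{lemma}

\begin{proof}
Let $\Pi$ consist of $2$ and the cone primes. Covers introduce no new cone primes, so we may assume that $N$ is $q$-clean for all $q\in\Pi$. Call a piece \emph{full} if it is $q$-thick for all $q\in\Pi$. Large pieces are full.

Let $P$ be full and $T\subseteq\partial P$. By Lemma~\ref{lem:cont},~(1), every prime in $\Pi$ divides $\ol T$. By Lemmas~\ref{lem:cont},~(2) and~\ref{lem:branch},~(3), it follows that $\ol T_q$ is not procyclic for any $q\in\Pi$. So $T$ is not a side of a cyclic piece, and the piece across $T$ is full. As $N$ is connected, all pieces are full and none is cyclic. Hence all are large.
\end{proof}

\begin{lemma}\label{lem:one}
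If $N$ is stable and some $\ol P$ is infinite, then $N$ has a large piece.
\end{lemma}

\begin{proof}
Suppose that no piece is large, so that all the $\ol P$ are abelian. We replace $N$ by a regular solvable cover in which the base of every cyclic piece is covered with degree at least two. Then each side of a cyclic piece $P$ is moved to a different side by a deck transformation preserving $P$.

If some $\ol P_q$ is infinite, we fix such a prime $q$ and choose the cover to be $q$-clean as well. Otherwise infinitely many primes divide some $\ol P$, and we fix one such prime $q$ above the bound of Lemma~\ref{lem:lift}. In both situations Lemma~\ref{lem:lift} is available.

\medskip
\noindent\emph{Case 1: no piece is $q$-thick.}
Call a piece or torus \emph{maximal} if the Sylow $q$-subgroup of its closure has the largest order, possibly infinite, which occurs among the pieces. If $T\subseteq\partial P$ is maximal, then $\ol T_q=\ol P_q$; in the infinite situation this uses cleanness. So a maximal piece carries a non-zero continuous class with coefficients in $\F_q$, and this class is non-zero exactly on the maximal tori of the piece. Glue the maximal pieces along the maximal tori, and let $\Theta$ be a component.

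We claim that $\Theta$ is a tree. Suppose not. On each gluing torus the classes from the two sides differ by a factor in $\F_q^\times$. After passing to a cyclic graph cover, as in the proof of Lemma~\ref{lem:ext}, and replacing $\Theta$ by an elevation, we can rescale them to agree. This gives $\xi\in H^1(N;\F_q)$ which makes $\Theta$ a $q$-system, and $\Theta$ is still not a tree. Let $\eta\in H^1(N;\F_q)$ be dual to a torus $T$ on a cycle of $\Theta$.

Every $\zeta\in H^1(N;\F_q)$ is proportional to $\xi$ on $T$, so $\eta\cup\xi\cup\zeta=0$. By duality $\eta\cup\xi=0$. Hence there is a function $\theta\colon\pi\to\F_q$ with
\[\theta(gh)=\theta(g)+\theta(h)+\eta(g)\xi(h).\]
Its restriction to $\ker\eta$ is a morphism, and
\[\theta(ghg^{-1})=\theta(h)+\eta(g)\xi(h)\qquad(g\in\pi,\ h\in\ker\eta).\]
In the graph cover defined by $\eta$ the preimage of $\Theta$ is connected. The class $\theta$ is continuous, so it equals $a\xi$ on all pieces of this preimage, for a single $a\in\F_q$. But a deck transformation changes $\theta$ into $\theta+\xi$. This contradiction proves the claim.

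We can therefore rescale the classes on the pieces to obtain a $q$-tree $(\Theta,\xi)$ with $\xi=0$ on $\partial\Theta$. Lift $\xi$ by Lemma~\ref{lem:lift} and extend by zero. This gives a class in $H^1(N;\Z)$ which is non-zero on each piece of $\Theta$, so every prime divides the closures of these pieces. Now all boundary tori of a small piece of $\Theta$, and both ends of a cyclic one, are edges of the tree. So a vertex of valence at most one is a leaf, contradicting \eqref{eq:leaf}.

\medskip
\noindent\emph{Case 2: some piece is $q$-thick.}
Let $P$ be a $q$-thick piece, necessarily cyclic, and let $T$ be a side of $P$. By Lemma~\ref{lem:cont},~(2) the branch $\Theta_T$ exists and is a tree. By Lemma~\ref{lem:lift} there is a primitive class $\xi_T\in H^1(\Theta_T;\Z)$ which vanishes on $\partial\Theta_T\setminus T$ and has $\xi_T(f_P)$ prime to $q$. We extend it by zero to the complement of $P$.

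We claim that $\xi_T(f_P)=\pm1$. Suppose that a prime $\ell$ divides $\xi_T(f_P)$, and let $\eta$ be the reduction of $\xi_T$ mod $\ell$. Then $\ell\neq q$, and $\eta$ is non-zero on $\Theta_T$. If $\eta$ vanishes on $T$, it extends by zero to $N$. Lemma~\ref{lem:cont},~(2), applied in the resulting $\ell$-fold cover, then contradicts Lemma~\ref{lem:branch},~(1). So $\eta$ is non-zero on $T$. Let $\eta'$ be its translate under a deck transformation which preserves $P$ and moves $T$. Write $P=\Sigma\times S^1$. The class $\eta-\eta'$ vanishes on the fibers in $\partial P$ and on $\partial\Sigma$, so it extends to $N$. It is non-zero on $T$ and zero on $f_P$. This contradicts $\ol T=\ol f_P$, and the claim follows. We normalize so that $\xi_T(f_P)=1$.

An end $T$ of a $q$-thick piece has $\ol T_q$ not procyclic. So it is also an end of a $q$-thick piece on its other side. Hence $P$ lies on a circle of $q$-thick pieces joined along their ends.

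Let $\ell$ be any prime. For a piece $P'$ of this circle, a morphism from the group of one end to $\F_\ell$ extends uniquely to a morphism $\phi$ on $\pi_1(P')$ which equals $\phi(f_{P'})\xi_T$ on each side $T$. This defines an isomorphism between the groups $H^1(-;\F_\ell)$ of the two ends. Going around the circle gives an automorphism of finite order, which becomes the identity once we unwrap the circle in a cyclic graph cover. In this cover we therefore have a class $\phi$ on the circle with $\phi(f_P)\neq0$. The sum of the classes $\phi(f_{P'})\xi_T$, over all sides $T$ of all pieces $P'$ of the circle, extends it to the whole cover.

So every prime $\ell$ divides $\ol f_P$. But $\ol f_P=\ol T$ for a side $T$ of $P$, and $\Theta_T$ is a tree. This contradicts Lemma~\ref{lem:branch},~(3).
\end{proof}

This completes the proof of Proposition~\ref{prop:main}, and with it the proof of Theorem~\ref{thm:gm}. \qed

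\section{Proofs of Corollaries~\ref{cor:gm} and~\ref{cor:rigid}}

\begin{proof}[Proof of Corollary~\ref{cor:gm}]
Let $N$ be closed. Then (1) is immediate from Theorem~\ref{thm:gm}. Under the hypothesis of (2), either $\pi_1(N)$ is polycyclic or some piece has infinite closure, and Propositions~\ref{prop:main} and~\ref{prop:large} apply.

Now let $\partial N\neq\varnothing$. Apart from the solid torus, $N$ has incompressible boundary. Glue to each boundary torus the product of a one-holed torus and $S^1$. The result is a closed graph manifold which satisfies the hypothesis of (2) and whose group contains $\pi_1(N)$. This proves (1) and (2) in general.

For (3) we may assume that $N$ is closed and that $\pi_1(N)$ is not solvable. Enumerate the solvable covers which have a graph structure, and check for each whether all pieces are large. In parallel, search for a proof that in one of them the kernel of the projection to $\pi_1(\Gamma)$ is perfect. This kernel is the normal closure of finitely many elements, and it is perfect exactly when each of them is a product of commutators of elements of the normal closure. So such a proof is found if it exists. By the proof of Theorem~\ref{thm:gm}, exactly one of the two searches succeeds.
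\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rigid}]
Let $f\colon M\to N$ be a covering homology equivalence. By Theorem~\ref{thm:che}, $f_*$ is onto and its kernel $K$ is perfect. A map between closed irreducible $3$-manifolds with infinite fundamental groups which is an isomorphism on $\pi_1$ is homotopic to a homeomorphism \cite[Proposition~5.3]{AF10}. So it suffices to show that $K=1$. Under the first hypothesis this is clear.

Let $M$ be a graph manifold. By Corollary~\ref{cor:virt} we may pass to finite covers, without changing $K$, and assume that $\pi_1(N)$ is residually poly-$\Z$. Then $K$ is exactly the set of elements of $\pi_1(M)$ which die in all finite solvable quotients. If $K\neq1$, then Theorem~\ref{thm:gm} shows that $\pi_1(N)\cong\pi_1(M)/K$ is virtually free. This is impossible, since $N$ is closed and aspherical.
\end{proof}

\end{document}
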